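# One-Loop n-Point Gauge Theory Amplitudes at Finite String Tension

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We compute the world-sheet integrand of the one-loop superstring amplitude for any number of four-dimensional gluons, exactly in $\alpha'$. For maximal helicity violation it is a single determinant, and for other helicities it is a sum of products of two determinants. As an application, we obtain for all $n$ the order-$\alpha'^2$ correction to the one-loop $N=4$ amplitude of Bern, Dixon, Dunbar and Kosower. The correction is a sum of box functions, with no rational remainder. We also prove the all-$n$ conjecture of He, Monteiro and Schlotterer for the numerators of the field-theory limit.

## 1. Introduction

Few loop amplitudes are known for an arbitrary number of external legs. The best-known example is the one-loop maximally helicity-violating (MHV) amplitude of $N=4$ super-Yang-Mills theory, which Bern, Dixon, Dunbar and Kosower [1] expressed as a sum of box functions. Their result has since been extended to all orders in the dimensional regulator [2,3]. He, Monteiro and Schlotterer [4] have given loop integrands for it which obey color-kinematics duality. They derived these from string theory for up to ten legs, and conjectured them beyond that.

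The $N=4$ amplitude is the $\alpha'\to0$ limit of an open superstring amplitude [5], and much less is known at finite $\alpha'$. The spin-structure sum of any one Wick contraction can be evaluated [6], but the contractions proliferate factorially and cancel heavily against each other. Complete simplified correlators have been constructed through seven points [7]. Monteiro and Ren [8] have related the $n$-point correlator to field-theory numerators, which must be supplied separately. From sixteen points on, their map leaves the coefficients of cusp forms undetermined. As for the expansion in $\alpha'$, the first correction to the MHV *tree* amplitude is known for all $n$ [9]. The corresponding one-loop matrix elements have been worked out at four and five points [10].

In this paper we remove the restriction on $n$ for four-dimensional external states. The field strength of a gluon of definite helicity lies in one of the two $SU(2)$ factors of the Lorentz group. After the sum over spin structures, the two factors act on independent world-sheet fermions, and each set of fermions produces a determinant. In the MHV case one determinant is a constant. The other resembles Hodges' formula for gravity trees [11], with a world-sheet propagator in place of $1/\langle ij\rangle$. The result, eq. (4.1), holds for every $n$ and $\alpha'$.

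The determinant also bounds the powers of loop momentum at each order in $\alpha'$. At order $\alpha'^2$ the bound is just strong enough for unitarity to fix the amplitude. We can therefore carry out the integrals and extend the formula of ref. [1] to that order, in eq. (6.4).

Section 2 collects the known results we need. In section 3 we sum over spin structures for arbitrary helicities, and in section 4 we specialize to MHV amplitudes. Section 5 treats the power counting and the field-theory limit, and section 6 the first string correction. We conclude in section 7. Two auxiliary identities are proven in the appendices.

## 2. Review of known results

All momenta are outgoing, $s_{ij}=2k_i\cdot k_j=\langle ij\rangle[ji]$, and $n\ge4$. When $j$ and $k$ are the only negative-helicity gluons, the Yang-Mills tree amplitude is

$$A^{\rm tree}=i\,\frac{\langle jk\rangle^4}{\langle12\rangle\langle23\rangle\cdots\langle n1\rangle}. \tag{2.1}$$

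Let $A_{n;1}$ be the coefficient of $g^nN_c\,{\rm Tr}(T^{a_1}\cdots T^{a_n})$ at one loop. In $D=4-2\epsilon$ dimensions, the result of ref. [1] reads, through $O(\epsilon^0)$,

$$A_{n;1}^{N=4}=c_\Gamma A^{\rm tree}\,V_n,\qquad V_n=-\mathcal I_n+\sum_{\{a,b\}}f_{ab},\qquad \mathcal I_n=\frac1{\epsilon^2}\sum_{i=1}^n\Big(\frac{\mu^2}{-s_{i,i+1}}\Big)^{\epsilon}. \tag{2.2}$$

Here $c_\Gamma=(4\pi)^{\epsilon-2}\,\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)/\Gamma(1-2\epsilon)$, and the sum runs over unordered pairs of non-adjacent legs. The function $f_{ab}$ is the finite part of the box with $a$ and $b$ at opposite corners. With $K_{ab}=k_{a+1}+\cdots+k_{b-1}$, $s=(k_a+K_{ab})^2$ and $t=(K_{ab}+k_b)^2$, it is

$$f_{ab}=\sum_{K=K_{ab},K_{ba}}\Big[{\rm Li}_2\Big(1-\frac{K^2}s\Big)+{\rm Li}_2\Big(1-\frac{K^2}t\Big)\Big]-{\rm Li}_2\Big(1-\frac{K_{ab}^2K_{ba}^2}{st}\Big)+\frac12\ln^2\frac st . \tag{2.3}$$

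The MHV disk amplitude of the open superstring is [9]

$$A^{\rm tree}\big(1+\zeta_2\,\alpha'^2Q_n+O(\alpha'^3)\big),\qquad Q_n=Q(1,\dots,n)=\sum_{a<b<c<d}\langle ab\rangle[bc]\langle cd\rangle[da], \tag{2.4}$$

with $\zeta_2=\pi^2/6$. The sum $Q_n$ is cyclically symmetric, and it is the numerator of the one-loop all-plus amplitude [12]. A short derivation of eq. (2.4) in this form is given in appendix I.

At one loop we consider $N_c$ coincident D-branes with a $D$-dimensional world-volume. We use the torus $w\simeq w+2\pi i\simeq w+T$, whose odd theta function, normalized to $\theta'(0)=1$, is

$$\theta(w)=2\sinh\frac w2\,\prod_{m\ge1}\frac{(1-e^{w-mT})(1-e^{-w-mT})}{(1-e^{-mT})^2}. \tag{2.5}$$

We write $w_{ij}=w_i-w_j$, $g=\theta'/\theta$ and $g_{ij}=g(w_{ij})$. At fixed loop momentum [13], the planar annulus amplitude takes the form

$$A_{n;1}=(-\alpha')^n\mu^{2\epsilon}\int\!\frac{d^D\ell}{(2\pi)^D}\int_0^\infty\! dT\int_{T>w_1>\cdots>w_n=0}\!\!d^{n-1}w\;\,\mathcal K_n\,\mathcal J_n, \tag{2.6}$$

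$$\mathcal J_n=\exp\Big\{\alpha'\Big[T\ell^2-2\sum_iw_i\,\ell\cdot k_i-\sum_{i<j}s_{ij}\ln\theta(w_{ij})\Big]\Big\}. \tag{2.7}$$

As usual, the integrals are defined by analytic continuation in the invariants.

The correlator $\mathcal K_n$ is a sum over spin structures $\nu$ [13,14]. The odd one requires ten fermion zero modes, which four-dimensional external states cannot supply. Each even one has weight $\pm\theta_\nu(0)^4/\theta_1'(0)^4$, up to a common constant. Its Wick contractions are obtained by dividing the legs in all ways into single legs, pairs, and oriented cycles of length at least two. These carry the respective factors

$$\varepsilon_i\cdot P_i\,,\qquad \frac{\varepsilon_i\cdot\varepsilon_j}{2\alpha'}\,g'(w_{ij})\,,\qquad -\tfrac12\,{\rm tr}(F_{i_1}\cdots F_{i_p})\,S_\nu(w_{i_1i_2})\cdots S_\nu(w_{i_pi_1}). \tag{2.8}$$

Here $P_i=\ell+\sum_{j\ne i}k_jg_{ij}$, $F_i^{\mu\nu}=k_i^\mu\varepsilon_i^\nu-\varepsilon_i^\mu k_i^\nu$, and $S_\nu\sim1/w$ is the fermion propagator. We absorb a factor of $\sqrt2$ into each polarization vector and use one reference spinor for each helicity,

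$$\varepsilon_i^+\cdot v=\frac{\langle q|v|i]}{\langle qi\rangle},\qquad \varepsilon_i^-\cdot v=\frac{\langle i|v|\tilde q]}{[i\tilde q]}. \tag{2.9}$$

Polarizations of equal helicity are then orthogonal. The common constant is fixed by $\mathcal K_4(1^-,2^-,3^+,4^+)=\langle12\rangle^2[34]^2$, which reproduces $V_4$ as $\alpha'\to0$.

## 3. The sum over spin structures

The cycles in eq. (2.8) are correlators of currents $F_i^{\mu\nu}\psi_\mu\psi_\nu$ built from four world-sheet fermions. These currents generate two commuting $SU(2)$ current algebras, each of level one. Positive-helicity gluons couple to the first and negative-helicity gluons to the second.

There is another realization of the same algebras, familiar from the light-cone Green-Schwarz formalism [15]. One assigns to each $SU(2)$ its own doublet of complex periodic fermions $\chi$. The current is then $\bar\chi\,\varphi_i\,\chi$, where $\varphi_i$ is the $2\times2$ matrix representing $F_i$. We claim that any spin-summed correlator of currents equals the corresponding correlator of the two doublets.

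To see this, write each correlator as a trace over Fock spaces. These are unitary level-one representations, so they decompose into products of the two irreducible level-one representations of each factor [16]. The trace of any product of currents is therefore a combination of four irreducible traces. The coefficients depend on $T$, but not on which currents are inserted.

The four irreducible characters are linearly independent functions of the two $SU(2)$ angles $a$ and $b$. The coefficients are thus fixed by the trace with these angles turned on and no currents inserted. For that trace, the claim is the Riemann identity

$$\sum_{\nu\ {\rm even}}\pm\,\theta_\nu(0)^2\,\theta_\nu(a+b)\,\theta_\nu(a-b)=2\,\theta_1(a)^2\,\theta_1(b)^2 . \tag{3.1}$$

This proves the claim. After division by $\theta_1'(0)^4$, the right-hand side is a numerical constant times $\theta(a)^2\theta(b)^2$.

We can now evaluate each doublet separately. To lift its zero modes, we twist it by a $U(1)$ angle $u$, which we send to zero at the end. The partition function is then $\theta(u)^2$, and the propagator is

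$$S(w,u)=\frac{\theta(w+u)}{\theta(w)\,\theta(u)}=\frac1u+g(w)+O(u). \tag{3.2}$$

An oriented cycle contributes $-{\rm tr}(\varphi_{i_1}\cdots\varphi_{i_p})$ times the product of its propagators. For positive helicities, $\varepsilon_i\cdot\varepsilon_j=0$ and $\varepsilon_i\cdot k_j=[ji]\langle qj\rangle/\langle qi\rangle$, so that

$${\rm tr}(\varphi_{1}\cdots\varphi_{p})=\tfrac12{\rm tr}(F_1\cdots F_p)=[21][32]\cdots[1p]. \tag{3.3}$$

Consider a set $\mathcal S$ of positive-helicity legs. By eq. (3.3), the sum over its divisions into single legs and cycles is the cycle expansion of a determinant. The diagonal entries are $\varepsilon_i\cdot P_i$, and the off-diagonal entries are $[ij]\,S(w_{ij},u)$. This matrix equals $\Phi_{\mathcal S}+[ij]/u+O(u)$, where $\Phi_{\mathcal S}$ is the restriction to $\mathcal S$ of the symmetric matrix

$$\Phi_{ij}=[ij]\,g_{ij}\quad(i\neq j),\qquad \Phi_{ii}=\frac{\langle q|\ell|i]}{\langle qi\rangle}-\sum_{j\ne i}[ij]\,g_{ij}\,\frac{\langle qj\rangle}{\langle qi\rangle}. \tag{3.4}$$

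The sum in $\Phi_{ii}$ runs over all the other external legs.

The matrix $[ij]$ has rank two, so the determinant has at most a double pole in $u$. The factor $\theta(u)^2$ picks out its coefficient,

$$B(\mathcal S)=\det\Phi_{\mathcal S}\;\det\big(\Lambda^T\Phi_{\mathcal S}^{-1}\Lambda\big)=\det\begin{pmatrix}\Phi_{\mathcal S}&\Lambda\\ \Lambda^T&0\end{pmatrix}. \tag{3.5}$$

Here $\Lambda$ is the $|\mathcal S|\times2$ matrix whose rows are the spinors $|i]$. The negative-helicity legs give a similar determinant $\tilde B$. Its off-diagonal entries are $\langle ji\rangle g_{ij}$, its diagonal entries are $\varepsilon_i^-\cdot P_i$, and its border is made of the $|i\rangle$.

It remains to include the pairs in eq. (2.8), which can only join opposite helicities. Let $\mathcal P$ and $\mathcal N$ be the sets of positive- and negative-helicity legs. We obtain

$$\mathcal K_n=\sum_{\substack{I\subset\mathcal P,\ I'\subset\mathcal N\\ |I|=|I'|}}{\rm perm}\,(E_{II'})\;B(\mathcal P\setminus I)\;\tilde B(\mathcal N\setminus I'),\qquad E_{ij}=\frac{\langle qj\rangle[\tilde qi]}{\langle qi\rangle[j\tilde q]}\,\frac{g'(w_{ij})}{\alpha'}, \tag{3.6}$$

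where perm denotes the permanent, equal to one for the empty matrix. No integration by parts has been used.

The determinant $B$ vanishes on sets with fewer than two elements, and $B(\{i,j\})=[ij]^2$. Hence eq. (3.6) has the normalization chosen in section 2. It also vanishes unless there are at least two gluons of each helicity, as supersymmetry requires.

## 4. MHV amplitudes

For $\mathcal N=\{j,k\}$, only the term with empty $I'$ survives in eq. (3.6), and

$$\boxed{\;\mathcal K_n^{\rm MHV}=\langle jk\rangle^2\,\det\begin{pmatrix}\Phi_{\mathcal P}&\Lambda\\ \Lambda^T&0\end{pmatrix}.\;} \tag{4.1}$$

This correlator is independent of $\alpha'$. It depends on the world-sheet only through the $g_{ij}$. In particular, no Eisenstein series or cusp form appears for any $n$.

Like Hodges' determinant [17], eq. (4.1) can be expanded in trees. For any vector $v$, define the spinor $[\kappa_v|=\langle q|v$, and set

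$$X_{v,v'}=[\kappa_v\kappa_{v'}],\qquad X_{ij}\equiv X_{k_i,k_j}=\langle qi\rangle[ij]\langle qj\rangle. \tag{4.2}$$

A set of legs used as a subscript will stand for its total momentum. Multiplying the rows and columns of $\Phi$ by $\langle qi\rangle$ turns the border into the $\kappa_i$, and $\Phi$ into

$$M_{ii'}=X_{ii'}\,g_{ii'},\qquad M_{ii}=X_{\ell,i}-\sum_{i'\ne i}X_{ii'}\,g_{ii'}. \tag{4.3}$$

This is a weighted graph Laplacian. The vertices of the graph are the $n$ legs and an extra vertex $*$. An edge $ii'$ has weight $\omega_{ii'}=-X_{ii'}g_{ii'}$, and an edge $*i$ has weight $\omega_{*i}=X_{\ell,i}$. The restriction to $\mathcal P$ treats $*$, $j$ and $k$ as roots. That is, $M_{\mathcal P}=\sum_e\omega_e\,b_eb_e^T$, where $b_e$ is the incidence vector of the edge $e$ with its root components deleted.

The bordered determinant is the coefficient of $y^2$ in $\det(M_{\mathcal P}+y\,\kappa\kappa^T)$. By the Cauchy-Binet formula it is a sum over sets of $n-4$ edges, with summand

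$$\omega_{e_1}\cdots\omega_{e_{n-4}}\,\det(b_{e_1},\dots,b_{e_{n-4}},\kappa)^2 .$$

The last determinant vanishes if the edges form a cycle or connect two roots. Otherwise the edges leave exactly two trees $A$ and $B$ without a root. Adding up the rows within each of these trees reduces the determinant to $\pm X_{A,B}$. Thus

$$\mathcal K_n^{\rm MHV}=\frac{\langle jk\rangle^2}{\prod_{i\in\mathcal P}\langle qi\rangle^2}\;\mathcal F_n,\qquad \mathcal F_n=\sum_{\rm forests}X_{A,B}^2\prod_{e}\omega_e . \tag{4.4}$$

The sum is over spanning forests made of five trees: one for each root, together with $A$ and $B$. For example, with $\{j,k\}=\{1,2\}$,

$$\mathcal F_5=X_{45}^2\,\big(X_{\ell,3}-X_{31}g_{31}-X_{32}g_{32}\big)-X_{3+4,5}^2\,X_{34}\,g_{34}+{\rm cyclic}(3,4,5).$$

Two properties of eq. (4.4) will be needed below.

1. A forest has no cycles, so all singularities at colliding points are logarithmic. Each term has $n-4$ edges, and only the edges ending on $*$ depend on $\ell$.
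2. The residue at $w_i=w_{i'}$ is found by contracting the edge $ii'$. Since $X$ is bilinear, it equals $-X_{ii'}$ times $\mathcal F_{n-1}$ for a merged leg with $\kappa=\kappa_i+\kappa_{i'}$. The merged leg is a root if $i$ or $i'$ is one. There is no pole at $w_j=w_k$, and the residue vanishes once fewer than four legs remain.

The loop momentum can be integrated out exactly. It enters $\mathcal K_n^{\rm MHV}$ only through $\kappa_\ell$, whose Gaussian self-contractions are proportional to $\langle qq\rangle=0$. The integration therefore just replaces $\ell$ by its mean value $\sum_ik_iw_i/T$. Define

$$G(w)=\ln|\theta(w)|-\frac{({\rm Re}\,w)^2}{2\,{\rm Re}\,T},\qquad \hat g(w)=g(w)-\frac{{\rm Re}\,w}{{\rm Re}\,T}.$$

By momentum conservation, the replacement of $\ell$ converts $g$ into $\hat g$ on the diagonal of $\Phi$. We may make the same change off the diagonal, because the terms $[ii']\,{\rm Re}\,w_{ii'}$ can be removed by row and column operations with the border. Writing $\hat B$ for $B(\mathcal P)$ with $\ell=0$ and $g\to\hat g$, we find

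$$A_{n;1}=i(-\alpha')^n\mu^{2\epsilon}\,\langle jk\rangle^2\int_0^\infty\frac{dT}{(4\pi\alpha'T)^{D/2}}\int d^{n-1}w\;\hat B\,\prod_{a<b}e^{-\alpha's_{ab}G(w_{ab})}. \tag{4.5}$$

The double-trace amplitudes have the same integrand, up to an orientation sign, with the legs of one trace placed at ${\rm Im}\,w=\pi$.

The formula also applies to closed strings. If left- and right-movers share the spinor $q$, their loop momenta do not contract with each other either. The one-loop MHV amplitude for $n$ gravitons in type II theory is then proportional to

$$\langle jk\rangle^4\int\frac{d^2T}{({\rm Re}\,T)^5}\int d^{2n-2}w\;\hat B\,\hat B'\prod_{a<b}e^{-\frac12\alpha's_{ab}G(w_{ab})}. \tag{4.6}$$

Here $\hat B'$ is $\hat B$ with $\hat g$ complex conjugated, and $T$ runs over a fundamental domain of the modular group.

## 5. Power counting and the field-theory limit

We now expand the MHV amplitude (2.6) in $\alpha'$ at fixed $\ell$. Let $\Delta_i=w_i-w_{i+1}$ for $i<n$, let $\Delta_n=T-w_1$, and let $\ell_i=\ell-k_1-\cdots-k_i$. Momentum conservation gives

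$$\mathcal J_n=\exp\Big(\alpha'\sum_i\Delta_i\,\ell_i^2\Big)\prod_{a<b}\big[e^{-w_{ab}/2}\,\theta(w_{ab})\big]^{-\alpha's_{ab}}. \tag{5.1}$$

Away from collisions, the brackets and the $g_{ab}$ are analytic in the variables $e^{-\Delta_i}$. When all the $\Delta_i$ are large, the brackets tend to one and $g_{ab}\to\frac12$ for $a<b$.

The region $T\to0$ produces no pole. There $\mathcal K_n\sim T^{4-n}$ at fixed $w_i/T$, while the measure supplies $T^{n-1}dT$. Poles arise only from $\Delta_i\to\infty$, or from a cluster $S$ of consecutive legs shrinking to size $\rho\to0$. By property 1, the singular parts are

$$-\alpha'\int^\infty\! d\Delta_i\;e^{\alpha'\Delta_i\ell_i^2}\simeq\frac1{\ell_i^2},\qquad -\alpha'\int_0 d\rho\;\rho^{-\alpha's_S-1}\simeq\frac1{s_S},$$

where $s_S$ is the invariant mass squared of the cluster. By property 2, clusters of more than $n-3$ legs give no pole, so an identically vanishing $s_S$ never appears in a denominator.

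Subtracting the singular part in each such variable, as in the string-based rules [14], writes the loop integrand as a sum of terms

$$\frac{\alpha'^{\,n-m-d}\;h}{\ell_{i_1}^2\cdots\ell_{i_m}^2\;s_{S_1}\cdots s_{S_d}}. \tag{5.2}$$

The numerator $h$ is a convergent integral of a $d$-fold residue of $\mathcal K_n$. Each of the $d$ collisions uses up at least one $\ell$-independent edge of the forest. Hence $h$ is a polynomial of degree at most $n-4-d$ in $\ell$, with coefficients analytic in the $\alpha'\ell_i^2$ and $\alpha's_{ab}$.

To reach order $\alpha'^r$, we must expand those coefficients to order $c=r+m+d-n$. Every factor $\ell_i^2$ so produced equals one of the remaining inverse propagators plus a term linear in $\ell$. Each of the $c$ factors thus either cancels a propagator or adds at most one power of $\ell$. Since $n-4-d+c=m+r-4$, we arrive at the following bound.

> *At order $\alpha'^r$, an $m$-point loop integral carries at most $m+r-4$ powers of the loop momentum.*

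For $r=0$ this is the $N=4$ power counting used in ref. [1]. In that case $m+d=n$, so the terms (5.2) are planar cubic graphs. By property 2, a tree vertex joining adjacent clusters $S$ and $S'$ gives $-X_{S,S'}/s_{S\cup S'}$. The loop gives $\mathcal F_m$ for the merged legs, evaluated at $g_{ab}=\frac12$ for $a<b$. We call this last factor $N_m$.

To compute it, take $j=1$ and $|q\rangle=|1\rangle$. Then $\kappa_1=0$, so leg 1 never belongs to a tree, and the prefactor in eq. (4.4) becomes $\langle1k\rangle^4/\prod_{i=2}^n\langle1i\rangle^2$. Label the other corners of the loop cyclically by $2,\dots,m$, and let $k$ now denote the corner containing the second negative-helicity leg. Let $L_i$ be the spinor $\kappa$ of the loop momentum following corner $i$. Then $L_{i-1}=L_i+\kappa_i$ and $L_1=L_m$, and the diagonal entries of $M$ are $a_i=[L_i\kappa_i]$.

Adding $\frac12X_{ii'}$ to every entry of $M$ is a row operation with the border. It leaves an upper triangular matrix $U$, with diagonal entries $a_i$ and entries $X_{ii'}$ above the diagonal. Expanding $U^{-1}$ in a geometric series gives

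$$\sum_{i,i'}|\kappa_i]\,(U^{-1})_{ii'}\,[\kappa_{i'}|=1-\Pi,\qquad \Pi=\prod_{i\ne k}Z_i,\qquad Z_i=1-\frac{|\kappa_i][\kappa_i|}{a_i},$$

with the product in increasing order. Each $Z_i$ has unit determinant, so eq. (3.5) yields

$$N_m=(2-{\rm tr}\,\Pi)\prod_{i\ne k}a_i . \tag{5.3}$$

Now put $e_i=\kappa_i/a_i$. One checks directly that

$$Z_iL_i=L_{i-1},\qquad Z_ie_i=e_i,\qquad [L_ie_i]=[L_{i-1}e_i]=1 .$$

The last relation implies $e_i=e_{i-1}+[e_ie_{i-1}]\,L_{i-1}$. Consider the complete cyclic product $C=Z_{k+1}\cdots Z_mZ_2\cdots Z_k$. Applying its factors one at a time, we see that it fixes $L_k$ and sends $e_k$ to $e_k+\Omega L_k$, where $\Omega=\sum_i[e_ie_{i-1}]$. Therefore $C=1+\Omega\,|L_k][L_k|$, and

$${\rm tr}\,\Pi={\rm tr}\,(CZ_k^{-1})=2-\Omega\,a_k .$$

Substituting in eq. (5.3), we obtain

$$N_m=\sum_{i=2}^mX_{i+1,i}\prod_{p\ne i,i+1}a_p , \tag{5.4}$$

with the labels $2,\dots,m$ understood cyclically. The position of $k$ has dropped out, in agreement with the supersymmetry Ward identities.

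Equation (5.4) has a geometric meaning. The $\kappa_i$ are the edges of a closed plane polygon, and $a_i=0$ is the line through edge $i$. The numerator $N_m$ is the adjoint polynomial of this polygon, or equivalently the numerator of its canonical form [18].

In appendix II we show that $N_m$ equals the numerator proposed in ref. [4], up to an overall sign convention. The tree factors and the prefactor found above also agree with that reference. Its conjectured gauge-theory integrand therefore holds for every $n$.

## 6. The first string correction

We obtain the low-energy expansion of the integrated amplitude by the standard expansion by regions [19]. There are two regions. In one, $\ell$ is of the order of the external momenta, and the integrand is expanded as in section 5. In the other, $\ell$ is of order $\alpha'^{-1/2}$. Each is integrated over all $\ell$ in dimensional regularization.

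The second region is found by expanding eq. (4.5) at fixed $T$ and $w_i$. The prefactor is $\alpha'^{\,n-D/2}$, and there are at most $n-4$ collision poles, so the expansion starts at order $\alpha'^{\,2+\epsilon}$. In the leading term only four clusters remain. Their correlator is constant, and the integral over their positions is proportional to $T^3$. The remaining integral $\int_0^\infty dT\,T^{3-D/2}$ is scaleless and vanishes. This region thus first contributes at order $\alpha'^3$.

In the first region, the bound of section 5 allows at most $m-2$ powers of $\ell$ through order $\alpha'^2$. We can then use the cut-constructibility theorem of ref. [20]. It applies to color-ordered massless amplitudes whose $m$-point integrals have at most $m-2$ powers of loop momentum. It states that, through $O(\epsilon^0)$, such an amplitude is a combination of scalar boxes, triangles and bubbles, fixed completely by its four-dimensional cuts.

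The cuts are products of disk amplitudes, summed over the massless multiplet. Supersymmetry forbids trees of lower helicity degree than MHV, apart from the $\overline{\rm MHV}$ three-point vertex. Both sides of a two-particle cut are therefore MHV. The correction factor in eq. (2.4) is the same for every member of the multiplet, so the state sum is the one performed in ref. [1].

For the channel containing legs $a,\dots,b$, with cut momenta $l$ and $l'$, the cut integrand is a constant phase times

$$A^{\rm tree}\,\frac{\langle a{-}1,a\rangle\,\langle l\,l'\rangle^2\,\langle b,b{+}1\rangle}{\langle a{-}1,l\rangle\langle l\,a\rangle\langle b\,l'\rangle\langle l',b{+}1\rangle}\;\Big[1+\zeta_2\,\alpha'^2\,(Q_L+Q_R)\Big]. \tag{6.1}$$

Here $Q_L$ and $Q_R$ are the sums (2.4) for the two trees. There is no term of order $\alpha'$, so the amplitude has none either. We determine the three types of coefficient at order $\alpha'^2$ in turn.

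**Bubbles.** The bubble coefficient vanishes if the cut falls off at large $z$ under the shift $|l\rangle\to|l\rangle+z|l'\rangle$, with $|l']$ shifted so as to conserve momentum [21]. The fraction in eq. (6.1) falls as $z^{-2}$. A term of $Q$ containing only one cut momentum is at most linear in $z$. A term containing both has the form ${\rm tr}_-(l\,l'\,k_c\,k_d)$, with the two cut momenta adjacent. Since $l^2=0$, we may replace $l'$ in this trace by the fixed channel momentum, so this term too is at most linear. The cut falls at least as $z^{-1}$, and there are no bubbles.

**Boxes.** A non-vanishing quadruple cut [22] of an MHV amplitude has $\overline{\rm MHV}$ three-point vertices at two opposite corners, with external legs $a$ and $b$. The other two corners are MHV trees. Only the boxes of eq. (2.2) can appear, and each acquires the correction factors of those two trees.

The cut momenta next to leg $a$ have angle spinors proportional to $|a\rangle$, and likewise for $b$. Momentum conservation then fixes the cut momenta leaving the corner $K_{ab}$ to be

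$$p_a=\frac{|a\rangle\langle b|K_{ab}}{\langle ab\rangle},\qquad p_b=\frac{|b\rangle\langle a|K_{ab}}{\langle ba\rangle}. \tag{6.2}$$

That corner contributes $\zeta_2\,\alpha'^2Q_{ab}$, with

$$Q_{ab}=Q(p_a,\,a{+}1,\dots,b{-}1,\,p_b). \tag{6.3}$$

It vanishes if the corner contains a single external leg.

**Triangles.** A triple cut needs an $\overline{\rm MHV}$ three-point vertex, so there are no three-mass triangles. The other triangles, and the divergent parts of the boxes, are combinations of the functions $\epsilon^{-2}(-K^2)^{-\epsilon}$, where $K$ runs over the channels. The coefficient of each such function can be read off from the term $\epsilon^{-1}\ln(-K^2)$ in the amplitude. These terms are fixed by the universal infrared singularity [23], which is $-c_\Gamma\,\mathcal I_n$ times the corrected tree amplitude (2.4).

Collecting the three contributions, we have for every $n\ge4$, through $O(\epsilon^0)$,

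$$\boxed{\begin{aligned}A_{n;1}&=c_\Gamma\,A^{\rm tree}\,\big(V_n+\zeta_2\,\alpha'^2\,W_n\big)+O(\alpha'^3\ln\alpha'),\\ W_n&=-Q_n\,\mathcal I_n+\sum_{\{a,b\}}\big(Q_{ab}+Q_{ba}\big)\,f_{ab}.\end{aligned}} \tag{6.4}$$

The coefficients $Q_{ab}$ have appeared before, in a different problem. Dunbar, Jehu and Perkins [24] found them in the polylogarithms of the two-loop all-plus amplitude of pure Yang-Mills theory. The agreement arises because $Q_n$ is the numerator of the one-loop all-plus amplitude, so the four-dimensional cuts are the same. The two-loop amplitude also has a rational part which those cuts miss. In eq. (6.4) the power counting excludes such a term.

We can check the result in two ways. For $n=4$ it gives $W_4=s_{12}s_{23}\,\mathcal I_4$, which also follows directly from eq. (5.1). Since $-\int_0^\infty d\Delta\,\ln(1-e^{-\Delta})=\zeta_2$, the leading correction replaces the propagator between legs $i$ and $i+1$ by $-\zeta_2\,\alpha'^2s_{i,i+1}$. The four resulting triangles sum to the stated $W_4$.

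For $n=5$, eq. (6.4) reads

$$W_5=-Q_5\,\mathcal I_5+\bigg[\frac{\langle12\rangle\langle23\rangle\langle34\rangle[23]^2}{\langle41\rangle}\,f_{14}+{\rm cyclic}\bigg]. \tag{6.5}$$

Take the collinear limit $k_4\to zP$, $k_5\to(1-z)P$. The coefficients of $f_{14}$ and $f_{53}$ tend to $Q_4$, as does $Q_5$, and the other three coefficients vanish. Moreover,

$$f_{14}+f_{53}\to-\ln\frac{s_{45}}{s_{23}}\,\ln(1-z)-\ln\frac{s_{45}}{s_{12}}\,\ln z-{\rm Li}_2(z)-{\rm Li}_2(1-z).$$

It follows that $W_5\to W_4+Q_4\,r_S^{\rm SUSY}$, where $r_S^{\rm SUSY}$ is the one-loop splitting factor of ref. [1]. This is the behavior required by factorization.

## 7. Conclusions

We have extended the one-loop $n$-point MHV amplitude of $N=4$ super-Yang-Mills theory to finite string tension. The exact world-sheet integrand is one determinant, and its expansion in forests exhibits the poles and the power counting at every order in $\alpha'$. At leading order it gives the numerators (5.4) and proves the conjecture of ref. [4]. At order $\alpha'^2$ it makes the amplitude cut-constructible, and so leads to the closed form (6.4).

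The results exact in $\alpha'$ are integral representations. We have performed the integrals only for the leading-color MHV amplitude, and only through order $\alpha'^2$. At order $\alpha'^3$ our bound no longer implies cut-constructibility, and loop momenta at the string scale begin to contribute. Both effects can be studied starting from eq. (4.5), and eq. (3.6) provides the corresponding starting point for other helicities.

## Appendix I. The Tree-Level Correction

By supersymmetry, the $\alpha'^2$ term of the MHV disk amplitude is $i\langle jk\rangle^4r_n$, with $r_n$ independent of $j$ and $k$. The function $r_n$ is rational and has mass dimension $4-n$. The Veneziano amplitude gives eq. (2.4) for $n=4$, since $Q_4=-s_{12}s_{23}$.

For $n\ge5$, every factorization channel involves an $\overline{\rm MHV}$ three-point vertex, which has no string corrections. The only poles of $r_n$ are therefore simple poles at $\langle i,i{+}1\rangle=0$. Their residues are given by $r_{n-1}$ in the same way as for the amplitude (2.1).

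The function $\zeta_2\,Q_n/(\langle12\rangle\cdots\langle n1\rangle)$ obeys the same recursion. At $\langle12\rangle=0$, the terms of $Q_n$ containing both legs 1 and 2 vanish. The rest depend on these legs only through $k_1+k_2$, so $Q_n$ reduces to $Q_{n-1}$. The other poles follow by cyclic symmetry.

By induction, the difference between the two functions has no poles. It is then a polynomial in the spinors with negative mass dimension, and so it vanishes.

## Appendix II. Equivalence of the Numerators

Let $L=\kappa_\ell$, and let $a_i^0$ be the value of $a_i$ at $\ell=0$. Then $a_i-a_i^0=[L\kappa_i]$ and $a_2^0=a_m^0=0$.

The conventions of ref. [4] differ from ours by the signs of $\ell$ and $X$. With these changes, the loop factor in eq. (4.20) of that reference is $-N'_m$, where

$$N'_m=\sum_{2\le r<s-1<m}X_{rs}\prod_{2\le i<r}a_i\prod_{r<i<s}a_i^0\prod_{s<i\le m}a_i . \tag{II.1}$$

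The overall minus sign is already present in their normalization of the four-point numerator. We show that $N'_m=N_m$.

Let $H_p$ be the sum (II.1) with $m$ replaced by $p$ and with the terms $s=r+1$ included. Define also the spinor

$$Y_p=\sum_{r=2}^p\kappa_r\prod_{2\le i<r}a_i\prod_{r<i\le p}a_i^0 .$$

Then $H_2=0$, $Y_2=\kappa_2$, and

$$H_p=a_pH_{p-1}+[Y_{p-1}\kappa_p],\qquad Y_p=a_p^0\,Y_{p-1}+a_2\cdots a_{p-1}\,\kappa_p . \tag{II.2}$$

Contracting the second relation with $L$ gives $[LY_p]=a_2\cdots a_p$ by induction. Using this and the Schouten identity, the second relation becomes

$$Y_p=a_pY_{p-1}-[Y_{p-1}\kappa_p]\,L .$$

Combining it with the first relation gives

$$Y_p+H_pL=a_p\,(Y_{p-1}+H_{p-1}L)=a_3\cdots a_p\,\kappa_2 . \tag{II.3}$$

Now set $p=m-1$ and contract with $\kappa_m$. Since $a_m=[L\kappa_m]$, the left-hand side becomes $H_m$, so that $H_m=X_{2m}\,a_3\cdots a_{m-1}$. This is the term $i=m$ of eq. (5.4). Subtracting the terms $s=r+1$ from $H_m$ supplies the terms $i=2,\dots,m-1$. Hence $N'_m=N_m$.

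## References

[1] Z. Bern, L. Dixon, D.C. Dunbar and D.A. Kosower, Nucl. Phys. B425:217 (1994), hep-ph/9403226.

[2] Z. Bern, L. Dixon, D.C. Dunbar and D.A. Kosower, Phys. Lett. B394:105 (1997), hep-th/9611127.

[3] R. Britto, G.R. Jehu and A. Orlando, arXiv:2011.13821.

[4] S. He, R. Monteiro and O. Schlotterer, arXiv:1507.06288.

[5] M.B. Green, J.H. Schwarz and L. Brink, Nucl. Phys. B198:474 (1982).

[6] A. Tsuchiya, Phys. Rev. D39:1626 (1989); J. Broedel, C.R. Mafra, N. Matthes and O. Schlotterer, arXiv:1412.5535.

[7] C.R. Mafra and O. Schlotterer, arXiv:1812.10971.

[8] R. Monteiro and L. Ren, arXiv:2510.02455.

[9] S. Stieberger and T.R. Taylor, hep-th/0607184.

[10] A. Edison, M. Guillen, H. Johansson, O. Schlotterer and F. Teng, arXiv:2107.08009.

[11] A. Hodges, arXiv:1204.1930.

[12] Z. Bern, G. Chalmers, L. Dixon and D.A. Kosower, Phys. Rev. Lett. 72:2134 (1994), hep-ph/9312333.

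[13] E. D'Hoker and D.H. Phong, Rev. Mod. Phys. 60:917 (1988).

[14] Z. Bern and D.A. Kosower, Nucl. Phys. B379:451 (1992); S. He, O. Schlotterer and Y. Zhang, arXiv:1706.00640.

[15] M.B. Green, J.H. Schwarz and E. Witten, *Superstring Theory* (Cambridge University Press, 1987).

[16] P. Goddard and D. Olive, Int. J. Mod. Phys. A1:303 (1986).

[17] B. Feng and S. He, arXiv:1207.3220; T. Adamo and L. Mason, arXiv:1207.3602.

[18] J. Warren, Adv. Comput. Math. 6:97 (1996); N. Arkani-Hamed, Y. Bai and T. Lam, arXiv:1703.04541.

[19] M. Beneke and V.A. Smirnov, hep-ph/9711391. For the analogous division of the string modular integral, see M.B. Green and P. Vanhove, hep-th/9910056.

[20] Z. Bern, L. Dixon, D.C. Dunbar and D.A. Kosower, Nucl. Phys. B435:59 (1995), hep-ph/9409265.

[21] N. Arkani-Hamed, F. Cachazo and J. Kaplan, arXiv:0808.1446.

[22] R. Britto, F. Cachazo and B. Feng, Nucl. Phys. B725:275 (2005), hep-th/0412103.

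[23] W.T. Giele and E.W.N. Glover, Phys. Rev. D46:1980 (1992); Z. Kunszt, A. Signer and Z. Trócsányi, hep-ph/9401294.

[24] D.C. Dunbar, G.R. Jehu and W.B. Perkins, arXiv:1604.06631.
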